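# Multiple Testing Without a Null Distribution: The Frequentist Limits of Learning from Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider independent test statistics whose null distribution is completely unknown, with no null samples and no model for the positions of the signals. We construct a procedure that controls the false discovery rate (FDR) at every sample size, for every fixed configuration and all stochastically larger alternatives. For every stationary ergodic signal field, we determine the largest asymptotic number of discoveries compatible with such a guarantee. For two-group fields, it is that of the Bayes oracle for the field stripped of its largest i.i.d. component. Oracle power is therefore attainable exactly when there is no such component. Markov chains with positive transitions always have one. For a Gaussian hidden Markov model with transition odds ratio $\omega>1$, discoveries are possible above the level $\omega^{-2}$ and impossible below it, whatever the signal strength.

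**Keywords:** false discovery rate, unknown null distribution, hidden Markov models, least favourable distributions

## 1. Introduction

### 1.1 Aim of the Paper

Abraham, Castillo and Gassiat (2022), henceforth ACG, showed that dependence between hypotheses can replace knowledge of the null distribution. When the states $\theta_i\in\{0,1\}$ form a Markov chain, both emission densities can be estimated nonparametrically. Thresholding the estimated posterior null probabilities, or $\ell$-values, then gives asymptotic FDR control and oracle power.

That guarantee is an average over the chain. ACG leave open the case where $\theta$ is fixed and the chain serves only to exploit its block structure. This is an instance of a broader question: *if neither the null distribution nor the pattern of signals is modelled, how much can be discovered with frequentist error control?* With i.i.d. data nothing can, since every observation might be null. We answer the question for dependent signals.

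- An explicit procedure controls the FDR in finite samples, for every null distribution and every fixed arrangement of stochastically larger alternatives (Theorem 1). Under a monotone likelihood ratio condition, it matches the fully informed oracle when signals never occur in isolation (Theorem 2).
- For two-group fields, we find the exact optimal power and characterise when it equals the oracle's (Theorems 3 and 4).
- For Markov chains and Ising fields, we obtain the optimum and a critical level in closed form (Theorem 5). It follows that the guarantee of ACG cannot extend to all fixed $\theta$, for their procedure or any equally powerful one (Corollary 6).
- For every stationary ergodic law, the optimal power is given by a variational formula and is attained by a single procedure (Theorem 7).

### 1.2 Context

*Unknown nulls.* Following Efron (2004), Roquain and Verzelen (2022) studied a Gaussian null with unknown mean and variance. They showed that the oracle can be mimicked only when the proportion of signals vanishes. Nonparametric methods use symmetry of the null (Barber and Candès, 2015; Arias-Castro and Chen, 2017; Xiang et al., 2026) or a sample from it (Mary and Roquain, 2022; Bates et al., 2023). Arias-Castro et al. (2018) use clustering with an unknown null, but for global detection. We need no shape assumption, null sample or sparsity for validity.

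*Structured testing.* Sun and Cai (2009) established the optimality of $\ell$-values in hidden Markov models (HMMs). Zhao and Sun (2023) obtained finite-sample control for fixed $\theta$ with an HMM as working model, given the null distribution or a null sample. Critical levels were identified by Chi (2007) for known nulls, where they arise from bounded likelihood ratios. Ours persists when the likelihood ratio is unbounded.

*Denoising.* The closest ideas come from Gemelos, Sigurjónsson and Weissman (2006a,b). They denoise a discrete signal in the worst case over all channels consistent with the observed law, and they estimate those channels through positivity constraints. We borrow both ideas, together with the contexts of Weissman et al. (2005).

### 1.3 Setting

Let $\Lambda=\{1,\dots,n\}^d$ and $N=n^d$. Observations lie in $[0,1]$, which for real data only requires an increasing transformation. We identify a law with its distribution function.

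A *configuration* is an array $c=(\theta_i,F_i)_{i\in\Lambda}$. Given $c$, the $X_i\sim F_i$ are independent. Site $i$ is null if $\theta_i=0$ and is a signal otherwise. We use two models, in which all the laws are unknown.

- **One-sided model.** For some $G$, we have $F_i=G$ at nulls and $F_i\le G$ at signals.
- **Two-group model.** For some $G_0,G_1$, we have $F_i=G_{\theta_i}$, and the mean of $G_1$ is at least that of $G_0$. The last condition only specifies which state is null.

For a possibly randomised procedure $\varphi\in\{0,1\}^\Lambda$, put $R=\sum\varphi_i$, $V=\sum(1-\theta_i)\varphi_i$ and $\mathrm{FDP}=V/(R\vee1)$. Fix $t\in(0,1)$. We call $\varphi$ *valid* in a model if every configuration of the model satisfies
$$E_c\,\mathrm{FDP}\le t\qquad\text{and}\qquad P_c(\mathrm{FDP}>t)\le 1/N. \tag{1}$$

*Representations.* Power is measured on stationary data. Let $\mathbb P$ be a stationary law on $[0,1]^{\mathbb Z^d}$. A *representation* of $\mathbb P$ is a stationary random configuration on $\mathbb Z^d$, lying in the model almost surely, whose observations have law $\mathbb P$. We write $\Pi$ for the joint law, $\pi_0=\Pi(\theta_0=0)$, and $\ell=\ell^\Pi=\Pi(\theta_0=0\mid X)$. Define
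$$\rho(\ell)=\max\{\mathbb E\psi:\ 0\le\psi\le1,\ \mathbb E[(\ell-t)\psi]\le0\},\qquad t_0(\ell)=\operatorname{ess\,inf}\ell,$$
where $\psi$ ranges over measurable functions of $X$. The maximum is attained by thresholding $\ell$. It is the fraction of sites rejected by the oracle that knows $\Pi$, and it is positive for $t>t_0(\ell)$ and zero for $t<t_0(\ell)$.

We call $\rho^*$ the *optimal discovery rate* at $\mathbb P$ if, when $X\sim\mathbb P$, some valid procedure has $R/N\ge\rho^*-o_P(1)$ and every valid procedure has $R/N\le\rho^*+o_P(1)$. For $t<\pi_0$, the oracle's true discoveries form a fraction $(1-t)\rho(\ell)$ of the sites. A valid procedure attaining $\rho(\ell)$ therefore also has the oracle's true discovery rate.

*Local limits.* Indices in $\Lambda$ are read modulo $n$. The data have *local limit* $\mathbb P$ if
$$N^{-1}\sum_{i\in\Lambda}\psi(X_{i+\cdot})\to\mathbb E\psi\quad\text{in probability}$$
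for every bounded, $\mathbb P$-a.e. continuous $\psi$ depending on finitely many sites. This holds when $X\sim\mathbb P$ is ergodic. It also holds for deterministic configurations whose uniformly shifted periodic extensions converge weakly to a representation of $\mathbb P$, by inequality (4) below and the portmanteau theorem.

### 1.4 Outline of the Paper

Section 2 gives the procedure and its guarantees. Section 3 identifies the optimal discovery rate, and Section 4 discusses the scope of the results. Proofs are in Section 5, with two auxiliary lemmas in Appendix A.

## 2. The Testing Procedure

### 2.1 Definition

Choose an integer $k\ge1$ with $2k+1\le n$. Set
$$B=\{-k,\dots,k\}^d,\quad b=|B|,\quad D=\{j2^{-k}:0\le j\le2^k\},\quad m=|D|,\quad \varepsilon=b\sqrt{2\log(3m^{b+2}N)/N}.$$
The *context* $C_i$ of site $i$ is the array $(X_{i+j})_{j\in B\setminus\{0\}}$ with each entry rounded up to $D$. There are $M=m^{b-1}$ possible contexts.

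**Step 1: bound the null distribution.** For $x\in D$, let $\hat G(x)$ be the smallest $g\in[0,1]$ such that
$$\frac1N\sum_{i\in\Lambda}\ \prod_{j\in S}\big(g-\mathbb 1\{X_{i+j}\le x\}\big)\prod_{j\in T}\mathbb 1\{X_{i+j}\le y\}\ \ge-\varepsilon \tag{2}$$
for all $y\in D$ and all disjoint $S,T\subset B$. The value $g=1$ always qualifies. For $S=\{0\}$, this amounts to calibrating on sites whose neighbours are small.

**Step 2: bound the number of nulls in each context.** Let $A(\sigma,y)=N^{-1}\#\{i:C_i=\sigma,\ X_i\le y\}$, and put
$$\hat\nu(\sigma)=1\wedge\min_{y\in D}\frac{A(\sigma,y)+\varepsilon}{\hat G(y)},$$
where division by zero gives $+\infty$. This is a version of the estimator of Storey (2002).

**Step 3: choose thresholds.** For a map $\tau$ from contexts to $D$, put
$$\hat r(\tau)=N^{-1}\#\{i:X_i>\tau(C_i)\},\qquad \hat v(\tau)=\sum_\sigma\hat\nu(\sigma)\big(1-\hat G(\tau(\sigma))\big)+M\varepsilon .$$
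Choose $\tau$ to maximise $\hat r(\tau)$ subject to $\hat v(\tau)\le(t-1/N)\hat r(\tau)$. The procedure $\hat\varphi$ rejects the sites with $X_i>\tau(C_i)$, and rejects nothing if no $\tau$ qualifies.

In asymptotic statements, $k\to\infty$ with $m^b\le N^{1/4}$, so that $M\varepsilon\to0$. The procedure then runs in polynomial time: Step 1 involves univariate polynomial inequalities, and Step 3 is a knapsack problem with integer profits at most $N$.

### 2.2 Theoretical Guarantees

**Theorem 1.** *For all $n$ and $k$ as above, $\hat\varphi$ is valid in the one-sided model.*

Assumptions are needed only for power. Say that a stationary binary field $\theta$ has a *Bernoulli component of rate $a$* if it has the law of $\theta'\vee\xi$, where $\theta'$ is stationary and $\xi$ is an independent i.i.d. Bernoulli$(a)$ field. When $\pi_0>0$, Lemma 8 shows that there is a largest such rate $a(\theta)$, and that
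$$a(\theta)\le\Pi(\theta_0=1\mid\theta_j,\ j\ne0)\quad\text{a.s.}$$
Thus $a(\theta)=0$ for fields of zero entropy, and whenever some pattern of positive probability forbids a signal at a given site.

**Assumption A.** The null $G$ is non-random, atomless and strictly increasing. Each $F_i$ has a nondecreasing density $h_i$ with respect to $G$, and $h_i(0+)=0$ at signals.

For example, take $X_i=H(\mu_i+Z_i)$ with i.i.d. standard normal $Z_i$, arbitrary means $\mu_i\ge0$, $\theta_i=\mathbb 1\{\mu_i>0\}$, and an unknown increasing bijection $H:\mathbb R\to(0,1)$.

**Assumption B.** We have $\pi_0>0$, and one of the following holds.

1. $\inf_T\Pi(\theta_0=1\mid\theta_T=0)=0$, the infimum being over finite $T\not\ni0$ with $\Pi(\theta_T=0)>0$.
2. All signals share one non-random distribution, and $a(\theta)=0$.

The first case holds if sites with only null neighbours occur and are never signals.

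**Theorem 2.** *Suppose the data have a local limit with a representation satisfying Assumptions A and B, with $\ell$-value $\ell$. If $t\ne t_0(\ell)$, then $\hat\varphi$ satisfies $R/N\ge\rho(\ell)-o_P(1)$.*

The representation need not be the one that generated the data. In the other direction, every representation gives an upper bound.

**Theorem 3.** *Let $\Pi$ be a representation of an ergodic law $\mathbb P$, and let $r>\rho(\ell^\Pi)$. For any sequence of procedures, possibly depending on $\Pi$:*

1. *If $\limsup E_\Pi\mathrm{FDP}\le t$, then $\limsup\mathbb P(R\ge rN)<1$.*
2. *If $\Pi(\mathrm{FDP}>t)\to0$, then $\mathbb P(R\ge rN)\to0$.*
3. *If $E_\Pi V\le tE_\Pi R+o(N)$, then $\limsup\mathbb ER/N\le\rho(\ell^\Pi)$.*

A valid procedure satisfies all three hypotheses, by averaging (1). Hence, at an ergodic law as in Theorem 2, the optimal discovery rate is the oracle's.

Parts 1 and 3 show that relaxing validity to FDR control alone, or to marginal FDR control, does not allow a higher rate to be attained in probability. Part 1 cannot have the conclusion of part 2, because rejecting everything with probability $t$ controls the FDR. See Heller and Rosset (2021) and Nie and Wu (2023) on this distinction.

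## 3. Least Favourable Representations

Let $\theta$ be stationary and ergodic with $0<\pi_0<1$, and let $X_i\sim G_{\theta_i}$. Suppose that $G_1$ has strictly larger mean than $G_0$. Write $f_0,f_1$ for their densities with respect to any dominating measure, and $\ell$ for the $\ell$-value.

We take $G_1$ to be *pure*: there is no $\kappa>0$ with $f_1\ge\kappa f_0$ almost everywhere. This loses no generality. Otherwise, take $\kappa$ maximal and relabel each signal as null with probability $\kappa$. This gives a representation of the same law with the pure alternative $(f_1-\kappa f_0)/(1-\kappa)$, a reduction needed even for known nulls (Genovese and Wasserman, 2004).

Put $a=a(\theta)$ and $z=a/(1-a)$, and write $\theta=\theta^*\vee\xi$. Counting the signals due only to $\xi$ as nulls gives a second representation of the same law. It has labels $\theta^*$, null $G^*=(1-a)G_0+aG_1$ and alternative $G_1$. With $w=\Pi(\theta_0=1\mid X_j,\ j\neq0)$, its $\ell$-value is
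$$\ell^*=\frac{(1-w)\,(f_0+zf_1)(X_0)}{((1-w)f_0+wf_1)(X_0)}. \tag{3}$$
The same formula with $z=0$ gives $\ell$.

**Theorem 4.** *In this setting:*

1. *For $t\ne t_0(\ell^*)$, the optimal discovery rate in the two-group model is $\rho(\ell^*)$.*
2. *If also $(\theta,G_0,G_1)$ satisfies Assumption A, then $\rho(\ell^*)$ is the optimal discovery rate in the one-sided model as well, and $\hat\varphi$ attains it.*
3. *If $0<\rho(\ell)<1$, then $\rho(\ell^*)=\rho(\ell)$ if and only if $a(\theta)=0$.*

By part 2, protection against arbitrary stochastically larger alternatives has no further cost.

Now let $s$ be the number of signals among the $2d$ neighbours of the origin. Suppose that the odds of $\theta_0=1$, given all other labels, equal $z_0\omega^s$ for some $z_0,\omega>0$. For $\omega\ge1$ this is a ferromagnetic Ising field, at any temperature. A stationary Markov chain with $p=Q_{01}$ and $q=Q_{10}$ in $(0,1)$ has this form, with
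$$z_0=\frac{pq}{(1-p)^2},\qquad \omega=\frac{(1-p)(1-q)}{pq}.$$

**Theorem 5.** *Suppose that $\omega\ge1$, or that $\theta$ is such a Markov chain. Put $\chi=1$ if $\omega\ge1$, and $\chi=(1-\sqrt{1-\omega})^2$ otherwise. Then $z=\chi z_0>0$ and*
$$\ell^*=E\big[(\chi\,\omega^{-s})^{\theta_0}\mid X\big].$$
*If $f_1/f_0$ is essentially unbounded, then*
$$t_0(\ell^*)=\begin{cases}\omega^{-2d},&\omega\ge1,\\ (1-\sqrt{1-\omega})^2,&\omega<1.\end{cases}$$

In the ferromagnetic case, a valid procedure must therefore count a rejected signal with $s$ signal neighbours as a fraction $\omega^{-s}$ of a false discovery. The critical level does not depend on the size of the effects.

**Corollary 6.** *In the setting of Theorem 4, for every $n$ and every procedure, there is a fixed $\theta\in\{0,1\}^\Lambda$ at which the FDR under the pair $(G^*,G_1)$ is at least $t_0(\ell^*)\,\mathbb P(R\ge1)$.*

*If $a>0$, $0<\rho(\ell)<1$, and $R/N\ge\rho(\ell)-o_P(1)$ under $\mathbb P$, then the maximum of this FDR over $\theta$ has limit inferior strictly greater than $t$.*

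Under their assumptions, the procedure of ACG makes discoveries with probability tending to one (see their Appendix A.1). Its worst-case FDR is thus asymptotically at least $t_0(\ell^*)$, whatever the nominal level. For Gaussian shifts this bound tends to $1$ as $\omega\to1$. With $p=0.2$ and $q=0.5$ it equals $1/16$, so at level $0.05$ the optimal discovery rate is zero.

Finally, we drop all structural assumptions on the law.

**Theorem 7.** *Each of the two models has a valid procedure $\tilde\varphi$ with the following property. Let $\mathbb P$ be ergodic with at least one representation in the model. For all $t$ except at most one, the optimal discovery rate is*
$$\rho^*=\inf_\Pi\rho(\ell^\Pi),$$
*the infimum being over all representations of $\mathbb P$, and $\tilde\varphi$ attains it. The exceptional level is $\inf\{t:\rho^*>0\}$.*

## 4. Discussion

### 4.1 Applicability of the Results

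*Fixed block sequences.* Let $d=1$, and fix $G_0,G_1$ as in Assumption A. Let $\theta$ be deterministic, with $o(N)$ change points and a fraction of signals tending to $\pi_1\in(0,1)$. The limiting representation mixes the two constant configurations. It satisfies Assumption B and has $\rho(\ell)=1\wedge\pi_1/(1-t)$. By Theorems 1 and 2, the fraction of signals found by $\hat\varphi$ tends to one.

*Relation to ACG.* Corollary 6 does not contradict their theorems, because $\theta^*$ is in general not a Markov chain. It shows that their null is identified by the exact Markov property, and not by clustering alone. Indeed, for $\omega>1$ the field $\theta^*$ constructed in Lemma 9 has no isolated signals at all.

Their assumption that $f_1/f_0$ is unbounded fails for $(G^*,G_1)$, but imposing it does not restore uniform control. For Gaussian emissions, mixing a heavy-tailed law into $G_1$ with weight $\delta$ restores the assumption and changes the FDR by at most $N\delta$.

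### 4.2 Limitations

Validity requires independence given the configuration. The power results concern a positive fraction of discoveries and come without rates of convergence. The margin $\varepsilon$ is conservative, so $\hat\varphi$ as defined needs very large $N$, and we make no computational claim for $\tilde\varphi$. The upper bounds on power concern random ergodic fields, whereas validity and Theorem 2 apply to individual sequences.

## 5. Proofs

We use the inequality of McDiarmid (1989). If $Z$ is a function of $N$ independent variables, and changing one of them changes $Z$ by at most $\delta$, then
$$P(Z-EZ\ge\varepsilon)\le\exp\big(-2\varepsilon^2/(N\delta^2)\big). \tag{4}$$

### 5.1 Proofs: Validity and Power

**Proof of Theorem 1.** Fix a configuration with null $G$. The sites of a window $i+B$ are distinct. At $g=G(x)$, the $i$th summand of (2) therefore has expectation
$$\prod_{j\in S}\big(G(x)-F_{i+j}(x)\big)\prod_{j\in T}F_{i+j}(y)\ge0 .$$
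For each context $\sigma$ and each $x\in D$, the statistic
$$Z_{\sigma,x}=\frac1N\sum_i(1-\theta_i)\mathbb 1\{C_i=\sigma\}\big(\mathbb 1\{X_i\le x\}-G(x)\big)$$
has mean zero, since $X_i$ is independent of $C_i$.

All summands lie in $[-1,1]$, and each observation enters at most $b$ of them. So (4) applies with $\delta=2b/N$. Take a union bound over at most $m^23^b+2m^b\le3m^{b+2}$ events. With probability at least $1-1/N$, all the inequalities (2) hold at $g=G(x)$, and all $|Z_{\sigma,x}|\le\varepsilon$.

On this event $\hat G\le G$ on $D$. Let $\nu(\sigma)$ be the number of nulls with context $\sigma$, divided by $N$. For every $y\in D$,
$$\nu(\sigma)\hat G(y)\le\nu(\sigma)G(y)\le A(\sigma,y)+\varepsilon,$$
so $\nu\le\hat\nu$. Simultaneously for all $\tau$, the number of false discoveries divided by $N$ is then at most
$$\sum_\sigma\big[\nu(\sigma)(1-G(\tau(\sigma)))+\varepsilon\big]\le\hat v(\tau).$$
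If $t\le1/N$, nothing is rejected. Otherwise $\mathrm{FDP}\le t-1/N$ on the event, which gives both parts of (1). ∎

**Proof of Theorem 2.** We may assume $t>t_0(\ell)$. Assumption A gives
$$0\le F_j(y)/G(y)\le1,\qquad F_j(y)/G(y)\to1-\theta_j\quad\text{as }y\downarrow0. \tag{5}$$

*Step 1: $\hat G(x)\ge G(x)-o_P(1)$ for each dyadic $x$.* We claim that for each $g\in[0,G(x))$ there are disjoint finite sets $S,T$ with
$$E\Big[\prod_{j\in S}(g-F_j(x))\prod_{j\in T}(1-\theta_j)\Big]<0. \tag{6}$$

In case 1 of Assumption B, take $S=\{0\}$ and $T$ with $\Pi(\theta_0=1\mid\theta_T=0)<G(x)-g$. Then (6) follows from $F_0(x)\ge G(x)-\theta_0$.

In case 2, let $G_1$ be the law of the signals. If $g\le G_1(x)$, take $S=\{0\}$ and $T=\emptyset$, and use $\pi_0>0$. Otherwise
$$g-F_j(x)=(G(x)-G_1(x))(\theta_j-a'),\qquad a'=\frac{G(x)-g}{G(x)-G_1(x)}\in(0,1).$$
There is no Bernoulli component of rate $a'$, so Lemma 8 supplies $S$ and $T$. This proves the claim.

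The limit of the left side of (2) is $E[\prod_S(g-F_j(x))\prod_TF_j(y)]$. By (5) and (6), it is negative for some small dyadic $y>0$. This limit is a polynomial in $g$. By compactness, for any $\delta>0$ there are finitely many triples $(S,T,y)$ whose polynomials have a minimum that is uniformly negative on $[0,G(x)-\delta]$.

The coefficients of the empirical polynomials converge in probability, and $\varepsilon\to0$. Hence $\hat G(x)>G(x)-\delta$ with probability tending to one.

*Step 2: a nearly optimal rule of the required form.* Fix $\delta>0$. Mixing an optimal rule with a small multiple of $\mathbb 1\{\ell<t\}$ gives $\psi$ such that
$$\mathbb E\psi>\rho(\ell)-\delta,\qquad \mathbb E[(\ell-t)\psi]<0. \tag{7}$$

Let $\mathcal F=\sigma(X_j:j\neq0)$. Given $\mathcal F$, the variable $X_0$ has the nondecreasing density $\bar h=E[h_0\mid\mathcal F]$ with respect to $G$. Moreover,
$$\ell=\Pi(\theta_0=0\mid\mathcal F)/\bar h(X_0),$$
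which is nonincreasing in $X_0$. Since the conditional law is atomless, there is an $\mathcal F$-measurable $\tau$ with $\mathbb P(X_0>\tau\mid\mathcal F)=\mathbb E[\psi\mid\mathcal F]$. Replacing $\psi$ by $\mathbb 1\{X_0>\tau\}$ preserves $\mathbb E\psi$ and, by monotonicity, does not increase $\mathbb E[\ell\psi]$.

As $k$ grows, the contexts generate $\mathcal F$. By martingale convergence and rounding, $\tau$ is an almost sure limit of $D$-valued functions of the context. Also $\mathbb P(X_0=\tau)=0$. So we may assume that (7) holds for $\psi=\mathbb 1\{X_0>\tau\}$, where $\tau$ is such a function for a fixed $k_0$. It is then also such a function for every $k\ge k_0$.

*Step 3: this rule qualifies.* By conditional independence and (5),
$$\frac{\mathbb E[\mathbb 1\{X_0\le y\}(1-G(\tau))]}{G(y)}\ \xrightarrow[y\downarrow0]{}\ E[(1-\theta_0)(1-G(\tau))]=\mathbb E[\ell\psi]<t\,\mathbb E\psi .$$
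Fix a dyadic $y>0$ for which the left side is less than $t\,\mathbb E\psi$. The definition of $\hat\nu$ gives
$$\hat v(\tau)\le\frac1{\hat G(y)}\Big[\frac1N\sum_i\mathbb 1\{X_i\le y\}\big(1-\hat G(\tau(C_i))\big)+M\varepsilon\Big]+M\varepsilon .$$
The function $\tau$ takes finitely many fixed values, and $M\varepsilon\to0$. By Step 1, this bound is at most the left side of the preceding display plus $o_P(1)$.

Since $\hat r(\tau)\to\mathbb E\psi$, the map $\tau$ qualifies with probability tending to one. In that case $R/N\ge\hat r(\tau)$, and $\delta$ was arbitrary. ∎

**Proof of Theorem 3.** We may assume $r\le1$. Write $\ell=\ell^\Pi$ and $\ell_i=\ell(X_{i+\cdot})$, where the shift now acts on the infinite field.

Let $\lambda$ be an $r$-quantile of $\ell$, and let $\psi$ be a rule of mean $r$ that thresholds $\ell$ at $\lambda$. As $r>\rho(\ell)$,
$$\gamma:=\mathbb E[(\ell-t)\psi]=(\lambda-t)r-\mathbb E(\lambda-\ell)_+>0 .$$
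In particular $\lambda>t$. Summing the inequalities $(\ell_i-t)\varphi_i\ge(\lambda-t)\varphi_i-(\lambda-\ell_i)_+$ gives
$$\frac1N\sum_i(\ell_i-t)\varphi_i\ge\gamma+(\lambda-t)\Big(\frac RN-r\Big)-\Delta_N, \tag{8}$$
where $\Delta_N=N^{-1}\sum_i(\lambda-\ell_i)_+-\mathbb E(\lambda-\ell)_+$. The variable $\Delta_N$ is centred, and tends to zero in $L^1$ by ergodicity.

Given $X$ and the randomisation, $V$ has mean $\sum\ell_i\varphi_i$. Taking expectations in (8) proves part 3.

On $\{R\ge rN\}$, (8) shows that the conditional mean of the FDP is at least $t+\gamma-|\Delta_N|/r$. Therefore
$$E_\Pi\big[\mathrm{FDP}\,\mathbb 1\{R\ge rN\}\big]\ge(t+\gamma)\,\mathbb P(R\ge rN)-o(1). \tag{9}$$
In part 1, the left side is at most $t+o(1)$. In part 2, it is at most $t\,\mathbb P(R\ge rN)+o(1)$. Both conclusions follow. ∎

### 5.2 Proofs: The Optimal Discovery Rate

**Proof of Theorem 7.** Give laws on $[0,1]$ the weak topology. In either model, the configurations on $\mathbb Z^d$ form a compact set for the product topology. So the set $\mathcal R$ of stationary laws on them is compact.

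Choose continuous $[0,1]$-valued functions $\psi_1,\psi_2,\dots$ of $X$, uniformly dense among all such functions, with $\psi_j$ depending only on sites in $\{-j,\dots,j\}^d$. The maps
$$r_j(\Pi)=E_\Pi\psi_j(X),\qquad v_j(\Pi)=E_\Pi[(1-\theta_0)\psi_j(X)]$$
are continuous on $\mathcal R$. The representations of $\mathbb P$ form a compact convex subset $\mathcal R(\mathbb P)$.

*Definition and validity.* Let $J=\lfloor\log n\rfloor$, and reject nothing if $J=0$. Put $\eta=(2J+1)^d\sqrt{\log(3JN)/(2N)}$, which tends to zero.

Rule $j\le J$ rejects site $i$ when $U_i\le\psi_j(X_{i+\cdot})$, for independent uniform variables $U_i$. Let $NR_j$ and $NV_j$ be its numbers of discoveries and false discoveries. Set
$$\hat V_j=\eta+\sup\{v_j(\Pi):\ \Pi\in\mathcal R,\ |r_l(\Pi)-R_l|\le\eta\text{ for all }l\le J\},$$
with $\sup\emptyset=0$. The procedure $\tilde\varphi$ applies the rule with largest $R_j$ among those with $\hat V_j\le(t-1/N)R_j$. If there is none, it rejects nothing.

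Given a configuration $c$, extend it periodically and shift it uniformly. This gives $\Pi_c\in\mathcal R$ with $E_cR_j=r_j(\Pi_c)$ and $E_cV_j=v_j(\Pi_c)$. Apply (4) with $\delta=(2J+1)^d/N$. With probability at least $1-1/N$, we have $|R_j-r_j(\Pi_c)|\le\eta$ and $V_j\le v_j(\Pi_c)+\eta$ for all $j\le J$. On this event $V_j\le\hat V_j$, and (1) follows as in Theorem 1.

*Duality.* Define
$$\bar\rho=\max\{\mathbb E\psi:\ 0\le\psi\le1,\ \mathbb E[(\ell^\Pi-t)\psi]\le0\text{ for all }\Pi\in\mathcal R(\mathbb P)\}.$$
Clearly $\bar\rho\le\rho^*$. For $r\in(\bar\rho,1]$, the set $\Psi=\{\psi:0\le\psi\le1,\ \mathbb E\psi\ge r\}$ is convex and weakly compact in $L^2(\mathbb P)$.

The function $K(\psi,\Pi)=\mathbb E[(\ell^\Pi-t)\psi]=E_\Pi[(1-\theta_0-t)\psi]$ is affine and continuous in each argument. Continuity in $\Pi$ follows by approximating $\psi$ in $L^1(\mathbb P)$ by some $\psi_j$, which is uniform over $\mathcal R(\mathbb P)$.

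The function $\max_\Pi K(\cdot,\Pi)$ is positive and lower semicontinuous on $\Psi$, so its minimum is positive. The minimax theorem for separately continuous affine functions on compact convex sets (Sion, 1958) gives a $\Pi$ with $K(\cdot,\Pi)>0$ on $\Psi$. For this representation $\rho(\ell^\Pi)<r$. Hence $\bar\rho=\rho^*$, and Theorem 3 gives the upper bound on power.

*Attainment.* Below the exceptional level there is nothing to prove. Above it, some nonzero rule is feasible at a level $t'<t$. Mix a small multiple of this rule with an optimal one, and approximate the mixture in $L^1(\mathbb P)$. For any $\delta>0$, this gives $j$ such that
$$\mathbb E\psi_j>\rho^*-\delta,\qquad \max_{\mathcal R(\mathbb P)}v_j<t\,\mathbb E\psi_j .$$

If $\Pi_n\in\mathcal R$ and $r_l(\Pi_n)\to\mathbb E\psi_l$ for every $l$, then all limit points of $(\Pi_n)$ lie in $\mathcal R(\mathbb P)$. Since $R_l\to\mathbb E\psi_l$ in probability for every $l$, compactness yields $\hat V_j\le\max_{\mathcal R(\mathbb P)}v_j+o_P(1)$. So rule $j$ qualifies with probability tending to one, and $R/N\ge\rho^*-\delta-o_P(1)$. ∎

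**Proof of Theorem 4.** For real $\alpha$, write $G_\alpha=(1-\alpha)G_0+\alpha G_1$. Given the other observations, $X_0$ has law $G_w$.

Consider a representation with null $G_\alpha$, $\alpha<1$, and alternative $G_1$. Let $u$ be its conditional probability of a null at $0$, given the other observations. Then $uG_\alpha+(1-u)G_1=G_w$, so $u=(1-w)/(1-\alpha)$. Its $\ell$-value is therefore (3) with $z$ replaced by $\alpha/(1-\alpha)$. This proves (3), and shows that the $\ell$-value is nondecreasing in $\alpha$.

Next, for given $G_0\ne G_1$, the law of $X$ determines that of $\theta$. Indeed, choose a bounded $e$ with $\int e\,dG_j=j$ for $j=0,1$. Then $\mathbb E\prod_Se(X_j)=E\prod_S\theta_j$ for every finite $S$.

*Part 1.* The law $\mathbb P$ is ergodic, being a factor of the product of $\theta$ and an i.i.d. field. By Theorem 7, it suffices to show that $\ell^\Pi\le\ell^*$ for every two-group representation $\Pi$. Almost every ergodic component of $\Pi$ represents $\mathbb P$, so we may assume that $\Pi$ is ergodic.

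If $X$ is i.i.d., then so is $\theta$. In that case $a=1-\pi_0$ and $\ell^*=1$, and there is nothing to prove.

Otherwise $w$ is not constant, since a constant $w$ would make each $X_i$ independent of the others. Both labels occur under $\Pi$, and its two emission laws are non-random. The segment between them contains two distinct laws $G_w$, so they equal $G_\alpha$ and $G_\beta$ for some real $\alpha,\beta$. Comparing means gives $\alpha<\beta$, and purity gives $\beta\le1$.

Now $G_\beta$ is a mixture of $G_\alpha$ and $G_1$. Relabel as null the signals drawn from the $G_\alpha$ part. This can only increase the $\ell$-value, and it gives a representation $(\theta',G_\alpha,G_1)$.

If $\alpha>0$, let $\xi'$ be an independent Bernoulli$(\alpha)$ field. Then $(\theta'\vee\xi',G_0,G_1)$ also represents $\mathbb P$, so $\theta'\vee\xi'$ has the law of $\theta$. Thus $\alpha\le a$ in all cases, and $\ell^\Pi\le\ell^*$.

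*Part 2.* If $h=dG_1/dG_0$, then $dG_1/dG^*=h/(1-a+ah)$. So $(\theta^*,G^*,G_1)$ satisfies Assumption A. It satisfies case 2 of Assumption B by Lemma 8. Now apply Theorems 1, 2 and 3.

*Part 3.* If $a=0$, then $\ell^*=\ell$. Suppose that $a>0$ and $\rho(\ell^*)=\rho(\ell)\in(0,1)$, and let $\psi$ be optimal for $\ell^*$. Since $\ell\le\ell^*$, it is also optimal for $\ell$.

Because $\rho(\ell)<1$, the constraint is tight at every optimal rule for $\ell$. Such a rule must threshold $\ell$, since otherwise rearranging it would make the constraint slack. Hence
$$\mathbb E[\ell^*\psi]\le t\,\mathbb E\psi=\mathbb E[\ell\psi],$$
and so $(\ell^*-\ell)\psi=0$ almost surely.

By (3), $\ell^*>\ell$ on $\{0<\ell<1\}$, so $\psi$ vanishes there. As $\mathbb E[\ell\psi]>0$, the rule $\psi$ is positive on part of $\{\ell=1\}$. Being a threshold rule, it equals $1$ on $\{\ell<1\}$. Therefore $\ell^*=\ell$ almost surely, contradicting $\mathbb E\ell^*=\pi_0/(1-a)>\mathbb E\ell$. ∎

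**Proof of Theorem 5.** Lemma 9 gives $z=\chi z_0$. The variable $\xi_0$ is independent of $\theta^*$ and of $(\theta_j)_{j\ne0}$, so
$$\Pi(\theta_0^*=0,\ \theta_0=1\mid\theta_j,\ j\ne0)=z\,\Pi(\theta_0=0\mid\theta_j,\ j\neq0).$$
It follows that $\Pi(\theta_0^*=0\mid\theta)=(\chi\omega^{-s})^{\theta_0}$. Since $X$ and $\theta^*$ are independent given $\theta$, the formula for $\ell^*$ follows.

The minimum of $(\chi\omega^{-s})^{\theta_0}$, over patterns at the origin and its neighbours, is the claimed value of $t_0(\ell^*)$. That value is therefore a lower bound for $\ell^*$.

Conversely, put $A_0=\{f_1\le\delta f_0\}$ and $A_1=\{f_0\le\delta f_1\}$. By purity and unboundedness, $G_0(A_0)>0$ and $G_1(A_1)>0$ for every $\delta>0$. Let $(e_j)$ be a minimising pattern; like every finite pattern, it has positive probability.

Condition on $X_j\in A_{e_j}$ at these $2d+1$ sites. For $\delta<1$, any other pattern has likelihood at most $\delta$ times that of $(e_j)$. As $\delta\to0$, the conditional probability of $(e_j)$ tends to one, and the conditional mean of $\ell^*$ tends to the minimum. ∎

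**Proof of Corollary 6.** Under $(\theta^*,G^*,G_1)$, the data have law $\mathbb P$. The conditional mean of the FDP is $\sum\ell_i^*\varphi_i/(R\vee1)$, which is at least $t_0(\ell^*)\mathbb 1\{R\ge1\}$. Some value of $\theta^*$ on $\Lambda$ has FDR at least the average, which proves the first claim.

For the second claim, part 3 of Theorem 4 allows us to choose $r\in(\rho(\ell^*),\rho(\ell))$. Then $\mathbb P(R\ge rN)\to1$, and (9) applies. ∎

## Appendix A. Auxiliary Results on Bernoulli Components

For disjoint finite sets $S,T$, put
$$\mu_a(S,T)=E\Big[\prod_{j\in S}(\theta_j-a)\prod_{j\in T}(1-\theta_j)\Big].$$

**Lemma 8.** *Let $\theta$ be stationary with $\pi_0>0$, and let $0\le a<1$. Then $\theta$ has a Bernoulli component of rate $a$ if and only if $\mu_a(S,T)\ge0$ for all $S,T$. In that case the law of $\theta'$ is unique.*

*There is a largest rate $a(\theta)$, and $a(\theta)\le\Pi(\theta_0=1\mid\theta_j,\ j\neq0)$ almost surely. The corresponding field $\theta^*$ has $a(\theta^*)=0$.*

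**Proof.** If $\theta=\theta'\vee\xi$, conditioning on $\theta'$ gives
$$P(\theta'_S=1,\ \theta'_T=0)=(1-a)^{-|S|-|T|}\mu_a(S,T). \tag{10}$$
This proves necessity and uniqueness.

Conversely, suppose the right sides of (10) are nonnegative. They are consistent, because $(\theta_j-a)+(1-\theta_j)=1-a$, so they define a stationary field $\theta'$. The fields $\theta'\vee\xi$ and $\theta$ vanish on each finite set with the same probability, and hence have the same law.

The admissible rates thus form a closed subset of $[0,1-\pi_0]$, which has a maximum. The conditional bound holds because $\xi_0$ is independent of $(\theta_j)_{j\ne0}$. Finally, a component of $\theta^*$ of rate $a'>0$ would give $\theta$ a component of the larger rate $1-(1-a(\theta))(1-a')$. ∎

The next proof uses a coupling in the manner of Edwards and Sokal (1988), and the generating function method for inverse thinning of renewal processes (Yannaros, 1988). Related decompositions are studied by Forsström, Gantert and Steif (2025).

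**Lemma 9.** *In the setting of Theorem 5, $a(\theta)/(1-a(\theta))=\chi z_0$.*

**Proof.** *Case $\omega\ge1$.* Take $S=\{0\}$ and let $T$ be the set of neighbours of $0$. Lemma 8 gives $a(\theta)\le z_0/(1+z_0)$.

For the reverse inequality, open each edge joining two signals independently with probability $1-1/\omega$. Let $\theta'$ indicate the endpoints of open edges. Condition on all the edges and on all labels except $\theta_0$. If $\theta_0'=1$, then $\theta_0=1$. If $\theta'_0=0$, the odds of $\theta_0=1$ are $z_0\omega^s\cdot\omega^{-s}=z_0$.

Given the edges, the labels at sites with $\theta_i'=0$ are therefore i.i.d. with odds $z_0$. This is a Bernoulli component of rate $z_0/(1+z_0)$.

*Case $\omega<1$.* Put $\zeta=p+q-1=pq(1-\omega)>0$. Fix a trial rate $a\in(0,1)$ and let $z=a/(1-a)$. For a word $e$ on an interval, let $P'(e)$ be the right side of (10). By consistency, the rate $a$ is admissible if and only if $P'(e)\ge0$ for every word.

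Let $W=\operatorname{diag}(-z,1)\,Q$ and $u_k=(QW^k)_{00}$. The Markov property gives
$$P'(0\,1^{k_1}0\cdots0\,1^{k_r}0)=\pi_0(1-a)^{-r-1}u_{k_1}\cdots u_{k_r}.$$
We have $\operatorname{tr}W=1-q-z(1-p)$ and $\det W=z\zeta>0$. By the Cayley–Hamilton theorem,
$$\sum_{k\ge0}u_kx^k=\frac{1-p+\zeta x}{1-(\operatorname{tr}W)x+z\zeta x^2}.$$

Suppose $\operatorname{tr}W<2\sqrt{z\zeta}$. This rational function is not a polynomial, and it has no positive pole. By Pringsheim's theorem, a power series with nonnegative coefficients and finite radius of convergence is singular at that radius. So some $u_k$ is negative, and $a$ is not admissible.

Suppose instead $\operatorname{tr}W\ge2\sqrt{z\zeta}$. Both eigenvalues of $W$ then lie in $(0,1)$, so all $u_k\ge0$ and $W^k\to0$. Hence $P'\ge0$ on words that begin and end with $0$. For any word $e$,
$$P'(e)=\sum_{j<K}P'(e1^j0)+P'(e1^K),$$
and the last term tends to zero as $K\to\infty$. The same identity holds with the word extended on the left. Thus $P'\ge0$ on all words, and $a$ is admissible.

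Since $(1-p)(1-q)+\zeta=pq$, the condition $\operatorname{tr}W\ge2\sqrt{z\zeta}$ is equivalent to $(1-p)\sqrt z+\sqrt\zeta\le\sqrt{pq}$. This is $z\le z_0(1-\sqrt{1-\omega})^2$. ∎
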